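# Symmetries of analytic curves without properness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fleischhack proved that, under a pointwise proper analytic Lie group action, every analytic path is either part of a one-parameter orbit or is built from translates of a symmetry-free segment. Hanusch extended this to regular actions. We remove the hypothesis on the action: under an arbitrary analytic action, every analytic curve, singular or not, has one of four symmetry types. We then give a pointwise condition that leaves only the continuous and the discrete type. It holds for all pointwise proper actions and for all real algebraic actions, including those of the affine, projective, conformal and Poincaré groups. We determine exactly which connected linear groups satisfy the dichotomy in all semialgebraic actions of their algebraic hull. For proper or algebraic actions we also prove a dichotomy for submanifolds of any dimension.

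## 1. Introduction

Throughout, a Lie group $G$ acts analytically on a real analytic manifold $M$. Both are second countable, and $G$ need not be connected. The fundamental vector field of $A\in\mathfrak g$ is $A_M$. "Countable" includes finite.

A *curve* is a nonconstant analytic map from an interval to $M$. A *path* is an analytic embedding of a compact interval. A path $\gamma$ is called

- *free* if every $g\in G$ for which $g\gamma$ and $\gamma$ have infinitely many common points fixes $\gamma$ pointwise;
- a *brick path* if, up to parametrization, it is a concatenation of finitely many translates of one free path, where translates may be reversed and the first and last may be truncated;
- a *Lie path* if, up to parametrization, it has the form $t\mapsto\exp(tA)x$;
- a *Lie chain* if some $A_M$ is everywhere tangent to $\gamma$ and does not vanish identically on it.

The finitely many zeros of $A_M$ cut a Lie chain into pieces of orbits of a single one-parameter group. An example is a segment through the origin under dilations. Our definition of "free" is that of [H2]. For pointwise proper actions it agrees with that of [F].

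Let $P_\gamma$ be the set of $g$ for which $g\gamma$ and $\gamma$ have infinitely many common points, modulo the pointwise stabilizer of $\gamma$. This is the reparametrization set of [F].

### Previous results

Hanusch [H1] proved that every path is a Lie path or a brick path for certain pointwise proper actions with normal stabilizers. Fleischhack [F, Theorems 1.2 and 3.1] proved this for all *pointwise proper* actions, meaning that every map $g\mapsto gx$ is proper. The two cases correspond to infinite and finite $P_\gamma$.

The strongest previous result I know is again due to Hanusch [H2, H3]. Call $x\in M$

- *sated* if there are no $g_n\in G$ and $y,z\in M$, with $x,y,z$ distinct, such that $g_ny\to x$ and $g_nz\to x$;
- *stable* if, whenever $g_nx\to x$ and $g_nx\ne x$, there are $k_n$ fixing the orbit $Gx$ pointwise such that $(g_nk_n)$ has a convergent subsequence;
- *regular* if it is sated and stable.

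If all points are regular, he proves that every curve lies in a one-parameter orbit or has a free segment. For sated actions he decomposes immersed curves and 1-submanifolds with a free segment into translates of such a segment. He assumes only separate analyticity and does not require second countability. We do not pursue these two relaxations.

Regularity is restrictive. An effective transitive action on a manifold of positive dimension is stable only if its stabilizers are compact. Thus affine, projective, conformal and Minkowski geometry are all excluded. The general nonproper case is raised as a problem in [F, §12], and decomposition across singular points is left open in the introduction of [H2].

### New results

Every curve has a maximal analytic continuation, constructed in Section 2, which we call its *leaf*. It is an analytic 1-manifold $L$, homeomorphic to $\mathbb R$ or $S^1$, with a locally injective analytic map $\pi:L\to M$ through which the curve factors. The map $\pi$ may have cusps and self-intersections.

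The group $G$ permutes the leaves. Let $G_L$ be the stabilizer of $L$, let $N_L$ be the subgroup fixing $\pi(L)$ pointwise, and put
$$\Gamma=G_L/N_L\subset \operatorname{Diff}^\omega(L).$$
Write $\Gamma^+$ for the orientation-preserving subgroup. A point of $L$ is *recurrent* if it is not isolated in its $\Gamma$-orbit.

**Theorem A (arbitrary actions).** *Every leaf has exactly one of the following types.*

1. **Lie type.** *$\Gamma$ is uncountable, and some one-parameter subgroup of $G$ acts on $L$ as the flow of a nonzero analytic vector field. The common zero set $Z$ of all such fields is closed and discrete. One of these flows has every component of $L\setminus Z$ as an orbit.*
2. **Brick type.** *$\Gamma$ is topologically conjugate to a discrete group of isometries of $\mathbb R$ or $S^1$.*
3. **Self-similar type.** *$\Gamma$ is countable and has no recurrent point. It has an infinite cyclic normal subgroup $\langle f\rangle\subset\Gamma^+$ whose fixed set $Z$ is nonempty, closed and discrete. On each component of $L\setminus Z$, the stabilizer of that component is conjugate to a discrete group of isometries of $\mathbb R$ with translation subgroup $\langle f\rangle$.*
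4. **Recurrent type.** *$\Gamma$ is countable and has a recurrent point.*

*Every countable group of analytic diffeomorphisms of $\mathbb R$ or $S^1$ occurs as $\Gamma$ for an action of $SL_2(\mathbb R)$.*

The last statement shows that the recurrent type admits no further restriction in general. In the brick type, the translates of one fundamental interval tile the whole leaf, including across singular points.

**Theorem B (paths under arbitrary actions).** *Let $\gamma$ be a path with leaf $L$.*

*(a) $\gamma$ is a brick path if and only if $P_\gamma$ is finite, and the free path can then be chosen inside $\gamma$. This always holds in the brick type. In the self-similar type it holds exactly when the lift of $\gamma$ to $L$ avoids $Z$.*

*(b) $\gamma$ is a Lie chain if and only if $P_\gamma$ is uncountable, if and only if $L$ has Lie type. It is then a Lie path exactly when its lift avoids $Z$.*

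We next exclude types 3 and 4. "Definable" means definable with parameters in the o-minimal structure $\mathbb R_{\mathrm{an,exp}}$. All semialgebraic sets are definable. Let $D^k$ be the real algebraic group of $k$-jets of diffeomorphisms of $(\mathbb R^{\dim M},0)$. A chart centred at $x$ gives homomorphisms $j^k:G_x\to D^k$.

Call $x$ **tame** if the orbit $Gx$ is locally closed and every $j^k(G_x)$ is definable. This does not depend on the chart. Call the action *definable* if $G$ and $M$ are definable analytic submanifolds of Euclidean spaces and the action map is definable. Real algebraic actions on nonsingular quasi-projective varieties are definable. Curves are never assumed to be definable.

**Theorem C (the dichotomy).**

*(a) If every point of $\pi(L)$ is tame or stable, then $L$ is not of recurrent type.*

*(b) If every point of $\pi(L)$ is tame or sated, then $L$ is not of self-similar type.*

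*(c) If every point of $M$ is tame or regular, then every path is either a Lie chain or a brick path, and not both. A Lie chain consisting of sated points is a Lie path.*

*(d) All points are tame if the action is pointwise proper or definable. A point $x$ is also tame if $Gx$ is locally closed and $G_x=KT$, where $K$ is a compact subgroup and $T$ is a connected Lie subgroup whose action on $T_xM$ is triangularizable over $\mathbb R$.*

Pointwise proper actions are sated. So Theorem C contains Fleischhack's theorem and, under our standing conventions, Hanusch's dichotomy.

Neither half of tameness can be dropped. An irrational flow on a torus has trivial stabilizers, and a transverse circle subgroup has recurrent type. The flow $z\mapsto e^{(1+i)t}z$ on $\mathbb C$ has locally closed orbits, and the real axis has self-similar type.

**Corollary D.** *Under a definable group of affine maps of $\mathbb R^n$, every path is a brick path, a Lie path, or part of a curve $t\mapsto x+\sum_i t^{k_i}v_i$ with linearly independent $v_i$. Under the Poincaré, Galilei and similarity groups, and the equiaffine group of the plane, every path is either a Lie path or a brick path.*

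There is also a converse. A real matrix is *elliptic* if it is semisimple with purely imaginary eigenvalues.

**Theorem E.** *Let $G\subset GL_n(\mathbb R)$ be a connected Lie subgroup, not necessarily closed. Let $\hat G$ be the identity component of its real Zariski closure. The following are equivalent.*

*(i) $\mathfrak g$ contains every elliptic element of $\hat{\mathfrak g}$.*

*(ii) $G$ is definable.*

*(iii) For every semialgebraic analytic action of $\hat G$, every path is a Lie chain or a brick path with respect to $G$.*

**Theorem F (any dimension).** *Suppose the action is proper or definable. Let $S\subset M$ be a connected embedded analytic submanifold with pointwise stabilizer $N_S$. Then one of the following holds.*

*(i) Some fundamental field is tangent to $S$ and does not vanish identically on it.*

*(ii) For every compact $K\subset S$, the elements of $G$ that carry the germ of $S$ at some point of $K$ to its germ at some point of $K$ form finitely many cosets $gN_S$.*

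Moving frame methods study local symmetries under regularity or genericity assumptions on jets; see [O], and [A] for algebraic actions. Theorem F makes no such assumption.

## 2. Leaves

We construct the real version of the classical maximal continuation of a complex curve germ (see, e.g., [Gl, §2.2]). It turns partially defined reparametrizations into a group action.

An analytic germ $\beta:(\mathbb R,0)\to M$ is *primitive* if, in a chart, its holomorphic extension is injective near $0$. A *branch* $[\beta]$ is a primitive germ modulo analytic diffeomorphisms of $(\mathbb R,0)$. It is *singular* if $\beta'(0)=0$, and *smooth* otherwise.

**Lemma 1.** *(a) Every nonconstant analytic germ $\alpha:(\mathbb R,0)\to M$ equals $\beta\circ\phi$, with $\beta$ primitive, $\phi$ analytic and $\phi(0)=0$.*

*(b) Let $\beta,\delta$ be primitive. Suppose $\beta(s_n)=\delta(t_n)$ for real $s_n,t_n\to0$ with $s_n\neq0$. Then $\delta=\beta\circ\phi$ for an analytic diffeomorphism germ $\phi$, and $\phi(t_n)=s_n$ for large $n$.*

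*Proof.* (a) Use a chart centred at $\alpha(0)$, and reparametrize so that one component is $\pm t^m$. Let $d$ be the greatest common divisor of all exponents occurring in $\alpha$, and write $\alpha(t)=\beta(t^d)$. If $\beta(s)=\beta(s')$, then $s'=\zeta s$ with $\zeta^{m/d}=1$. For each such $\zeta\ne1$, the function $\beta(\zeta s)-\beta(s)$ is not identically zero, so its zero at $0$ is isolated. Hence $\beta$ is primitive.

(b) The holomorphic extensions of $\beta$ and $\delta$ are the normalizations of two irreducible complex curve germs [C, §6]. These have common points accumulating at $\beta(0)$, so they coincide. By uniqueness of normalization, $\phi=\beta^{-1}\circ\delta$ is a biholomorphic germ, with $\phi(t_n)=s_n$ for large $n$. It is real on a sequence of nonzero real numbers tending to $0$, so its Taylor coefficients are real. ∎

Let $\mathcal B$ be the set of all branches, and put $\pi[\beta]=\beta(0)$. A primitive germ is primitive at all nearby points, so it defines an injective map
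$$\tilde\beta:(-\varepsilon,\varepsilon)\to\mathcal B,\qquad s\mapsto[\beta(s+\cdot)].$$
We take these maps as charts. By the definition of a branch, their overlaps are open and their transition maps are analytic.

The resulting topology is Hausdorff. Indeed, if $[\beta]$ and $[\delta]$ cannot be separated, then $\tilde\beta(s_n)=\tilde\delta(t_n)$ for some $s_n,t_n\to0$, and so $\beta(0)=\delta(0)$. If some $s_n=0$, injectivity gives $t_n=0$. Otherwise Lemma 1(b) applies. In both cases $[\beta]=[\delta]$.

A *leaf* is a connected component $L$ of $\mathcal B$. Since $\pi$ is locally injective, lengths measured in a Riemannian metric on $M$ define a path metric on $L$ that induces its topology. Hence $L$ is second countable and homeomorphic to $\mathbb R$ or $S^1$. Its singular branches form a closed discrete subset. By Lemma 1(b), the branches of a closed, connected, embedded analytic 1-submanifold of $M$ form a whole leaf.

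Each $g\in G$ acts on $\mathcal B$ by the analytic diffeomorphism $g[\beta]=[g\circ\beta]$, and $\pi$ is equivariant. By the identity theorem, $g\in N_L$ as soon as $g$ fixes $\pi(c)$ for a set of points $c$ with an accumulation point in $L$.

A curve $\gamma$ lifts to a leaf as follows. Write $\gamma(t+s)=\beta(\phi(s))$ as in Lemma 1(a), and put $\tilde\gamma(t)=[\beta]$. This is well defined by Lemma 1(b). It is analytic because $\tilde\gamma(t+s)=\tilde\beta(\phi(s))$. A path lifts to an embedding onto a compact arc $I\subset L$ of smooth branches. We write $I^\circ$ for its interior.

**Lemma 2.** *For a path $\gamma$ with lift $I$, we have $P_\gamma=\{\rho\in\Gamma:\rho I^\circ\cap I^\circ\ne\emptyset\}$.*

*Proof.* The inclusion $\supset$ is clear. Conversely, suppose $g\gamma(t_n)=\gamma(s_n)$ with distinct $s_n$. We may assume $s_n\to s$ and $t_n\to t$. Lemma 1(b) gives $g\tilde\gamma(t_n)=\tilde\gamma(s_n)$ for large $n$. Hence $gL=L$. For all but finitely many $n$, both $s_n$ and $t_n$ are interior points. ∎

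## 3. Tangent fields

**Lemma 3.** *Suppose $A_M$ is tangent to $\pi$ along a nonempty open subset of $L$. Then there is a complete analytic vector field $X$ on $L$ with $d\pi(X)=A_M\circ\pi$. The group $\exp(tA)$ preserves $L$ and acts on it as the flow of $X$.*

*Proof.* Tangency is the analytic condition $A_M(\beta)\wedge\beta'=0$, so it holds on all of $L$. Thus $X$ exists at smooth branches.

Let $[\beta]$ be singular. If $A_M(\beta(0))\neq0$, a flow-box chart puts $\beta$ in the form $(\beta_1,0,\dots,0)$. Primitivity then forces $\beta_1'(0)\ne0$, a contradiction. So $A_M(\beta(0))=0$. In a chart centred at $\beta(0)$, let $\beta_i$ be a component of least order $m$. Then $A_M(\beta(t))=O(t^m)$, so the coefficient $(A_M\circ\beta)_i/\beta_i'$ of $X$ is analytic at $0$.

The local flow $\Phi_t$ of $X$ satisfies $\pi\circ\Phi_t=\exp(tA)\circ\pi$. Hence $\Phi_t(c)=\exp(tA)c$ for each $c\in L$ and small $t$. So $\exp(tA)$ preserves $L$ for small $t$, and then for all $t$. It also preserves $X$. Therefore $t\mapsto \exp(tA)c$ is an integral curve of $X$ on all of $\mathbb R$. ∎

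The fields obtained in Lemma 3 form a finite-dimensional Lie algebra $\mathfrak l$ of vector fields on $L$.

The next lemma adapts the standard proof of Cartan's closed subgroup theorem.

**Lemma 4.** *Let $S$ be a connected embedded analytic submanifold such that every fundamental field tangent to $S$ vanishes on $S$. Suppose that $u_n\to1$ in $G$, that $x_n\to x$ in $S$, and that $u_n$ maps a neighbourhood of $x_n$ in $S$ into $S$. Then $u_n\in N_S$ for large $n$.*

*Proof.* Choose a neighbourhood $V$ of $x$ in $M$ and an analytic submersion $F$ on $V$ with $S\cap V=F^{-1}(0)$. Let $U$ be a connected open neighbourhood of $x$ in $S$ with compact closure in $S\cap V$. For large $n$ we have $u_nU\subset V$. The function $F\circ u_n$ vanishes on a nonempty open subset of $U$, hence on all of $U$.

Write $\mathfrak g=\mathfrak m\oplus\mathfrak n$, where $\mathfrak n$ is the Lie algebra of $N_S$. For large $n$ we have $u_n=\exp(B_n)\exp(A_n)$ with $B_n\in\mathfrak m$, $A_n\in\mathfrak n$ and $B_n\to0$. Then
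$$F(\exp(B_n)y)=0\qquad(y\in U).$$
Suppose $B_n\neq0$ infinitely often. Along a subsequence, $B_n/\|B_n\|\to B\in\mathfrak m\setminus\{0\}$. Dividing by $\|B_n\|$ and passing to the limit gives $dF(B_M(y))=0$ for $y\in U$. By analyticity $B_M$ is tangent to all of $S$. So $B\in\mathfrak n$, a contradiction. ∎

Suppose $\mathfrak l=0$, and let $c\in L$ be smooth. By Lemma 3, we may apply Lemma 4 to the image of a small interval around $c$. This gives:

$$\text{If } u_n\to1 \text{ in } G, \text{ and } c_n\to c,\ u_nc_n\to c \text{ in } L, \text{ then } u_n\in N_L \text{ for large } n. \tag{R}$$

**Lemma 5.** *$\Gamma$ is uncountable if and only if $\mathfrak l\ne0$.*

*Proof.* A nontrivial flow gives uncountably many elements of $\Gamma$. Conversely, suppose $\Gamma$ is uncountable and $\mathfrak l=0$. Choose a smooth $c\in L$ and a set $R\subset G_L$ of representatives of $\Gamma$. The uncountable subset $\{(g,gc):g\in R\}$ of the second countable space $G\times L$ has a non-isolated point. So there are $g_n\ne g$ in $R$ with $g_n\to g$ and $g_nc\to gc$. By (R), $g^{-1}g_n\in N_L$ for large $n$. This is a contradiction. ∎

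**Lemma 6.** *If $\mathfrak l\neq0$, some $X\in\mathfrak l$ vanishes only on the common zero set $Z$ of $\mathfrak l$.*

*Proof.* We follow Lie's classification of Lie algebras of vector fields on the line. Let $d=\dim\mathfrak l$ and $c\notin Z$. Exactly $d$ vanishing orders at $c$ occur among the nonzero elements of $\mathfrak l$, and $0$ is one of them. The bracket of fields of orders $i\ne j$ has order $i+j-1$. So the orders are $0,\dots,d-1$. If $d\geq 2$, bracketing the two highest gives $2d-4\le d-1$. Thus $d\le3$.

If $d=1$, take any generator. If $d=2$, take a generator of $[\mathfrak l,\mathfrak l]$, which has order $0$ at every $c\notin Z$.

If $d=3$, brackets realize the orders $0,1,2$. So $\mathfrak l$ is perfect, hence simple, and contains an element $X$ such that $\operatorname{ad}X$ has nonreal eigenvalues. This $X$ lies in no two-dimensional subalgebra. The fields vanishing at a point $c\notin Z$ form such a subalgebra, so $X(c)\ne0$. ∎

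## 4. Proofs of Theorems A and B

The following is a variant of Hölder's argument on free actions.

**Lemma 7.** *Let $\Delta$ be a group of homeomorphisms of $\mathbb R$ or $S^1$ without recurrent points, and suppose $\Delta^+$ acts freely. Then $\Delta$ is conjugate to a discrete group of isometries.*

*Proof.* Consider $\mathbb R$ first. Write $g<h$ if $g(y)<h(y)$ for one, equivalently every, $y$. This is a bi-invariant total order on $\Delta^+$.

Suppose $\Delta^+$ is nontrivial and has no least element greater than $1$. Given $h>1$, choose $1<a<h$ and put $k=\min(a,a^{-1}h)$. Then $k>1$ and $k^2\le h$. With $y=\inf\{g(0):g>1\}$ we get
$$y<k(y)\le k(k(0))\le h(0).$$
Since $h(0)$ can be arbitrarily close to $y$, the point $y$ is recurrent, a contradiction.

So $\Delta^+$ is trivial or has a least element $\mu>1$. In the second case $\mu^n(0)\to\pm\infty$ as $n\to\pm\infty$. Every $g\in\Delta^+$ then satisfies $\mu^n\le g<\mu^{n+1}$ for some $n$, and so $g=\mu^n$.

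For $S^1$, apply this to the group of all lifts of elements of $\Delta^+$ to $\mathbb R$. That group acts freely and without recurrent points. It is therefore cyclic. It contains the deck group, so $\Delta^+$ is finite.

In each case $\Delta^+$ preserves a locally finite atomless measure $\nu$ of full support, which in the case of $\mathbb R$ gives infinite mass to both half-lines. If there is $\sigma\in\Delta\setminus\Delta^+$, replace $\nu$ by $\nu+\sigma_*\nu$. In the length coordinate of this measure, $\Delta$ is a discrete group of isometries. ∎

### Proof of Theorem A

If $\Gamma$ is uncountable, Lemmas 3, 5 and 6 give the Lie type. If $\Gamma$ is countable and has a recurrent point, we have the recurrent type. So assume $\Gamma$ is countable and has no recurrent point. If $\Gamma^+$ acts freely, Lemma 7 gives the brick type.

In the remaining case, some nontrivial element of $\Gamma^+$ has a fixed point. By analyticity, the fixed set of each such element is closed and discrete. We claim that all these fixed sets coincide.

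Otherwise there are two such elements $f,h$, with $h$ fixing a point in a component $J$ of $L\setminus\operatorname{Fix}f$. At least one end of the open interval $J$ is a point $z\in\operatorname{Fix}f$. Let $w$ be the first fixed point of $h$ inside $J$, counted from this end. One of $f^{\pm1}$ moves $w$ to a point $y$ strictly between that end and $w$. Then $h^ny\to w$ as $n\to+\infty$ or as $n\to-\infty$, and $h^ny\ne w$. So $w$ is recurrent. This contradiction proves the claim.

Call the common fixed set $Z$. It is $\Gamma$-invariant, because $\rho(\operatorname{Fix}f)=\operatorname{Fix}(\rho f\rho^{-1})$. The elements of $\Gamma^+$ having a fixed point are exactly those fixing $Z$ pointwise. They form a nontrivial normal subgroup $\Gamma_0$ of $\Gamma$.

Let $J$ be a component of $L\setminus Z$. An element of $\Gamma^+$ preserves $J$ if and only if it fixes the endpoints of $J$ in $L$, that is, if and only if it lies in $\Gamma_0$. The group $\Gamma_0$ acts freely on $J$. Lemma 7, applied to the stabilizer of $J$, gives the self-similar type. The four types are clearly exclusive.

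For the last statement we use a suspension. Let $\Delta\subset\operatorname{Diff}^\omega(Y)$ be countable, where $Y=\mathbb R$ or $S^1$. Choose a free subgroup $F\subset SL_2(\mathbb Z)$ of infinite rank and an epimorphism $F\to\Delta$. The group $SL_2(\mathbb R)$ acts analytically on $SL_2(\mathbb R)\times_FY$. The fibre over the identity coset is a closed embedded copy of $Y$, hence a leaf. Its stabilizer is $F$, which acts on it through $\Delta$. ∎

### Proof of Theorem B

Let $I\subset L$ be the lift of $\gamma$.

(a) Suppose $\gamma$ is a brick path. After translating the free path, we may assume that it lifts to an arc $E\subset L$, with $I\subset\rho_1E\cup\dots\cup\rho_mE$ and $\rho_i\in\Gamma$. If $\rho\in P_\gamma$, then $\rho\rho_iE^\circ$ meets $\rho_jE^\circ$ for some $i,j$. Freeness gives $\rho=\rho_j\rho_i^{-1}$. So $P_\gamma$ is finite.

Conversely, suppose $P_\gamma$ is finite. Let $U$ be the component of $\Gamma I^\circ$ containing $I^\circ$, and let $\Delta\subset\Gamma$ be its stabilizer. Then $U=\Delta I^\circ$, and $\Delta$ acts effectively on $U$ by analyticity. By Lemma 2, $\Delta$ has finite point stabilizers and no recurrent point in $U$. An orientation-preserving homeomorphism of $U$ of finite order with a fixed point is the identity. So Lemma 7 identifies $U$ with a line or circle on which $\Delta$ is a discrete group of isometries. The length of $I^\circ$ in this coordinate may be infinite.

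*Case 1: $\Delta$ contains no reflection.* Let $\tau$ be the least displacement of a nontrivial element, with $\tau=\infty$ if $\Delta$ is trivial. If $I^\circ$ has length at most $\tau$, put $E=I$. Otherwise $\tau<\infty$, and $I^\circ$ has finite length because $P_\gamma$ is finite. Let $E$ then be the initial subarc of $I$ of length $\tau$.

*Case 2: $\Delta$ contains reflections.* Their fixed points cut $U$ into chambers, which $\Delta$ permutes simply transitively. They cut $I^\circ$ into finitely many pieces, since each reflection with a fixed point in $I^\circ$ lies in $P_\gamma$. Let $E$ be the closure in $L$ of a longest piece. If there are at least three pieces, $E$ is a whole closed chamber. If there are two, the reflection of $E$ covers the other piece.

In both cases, finitely many consecutive translates of $E$ cover $I$. Moreover $\rho E^\circ\cap E^\circ=\emptyset$ for every $\rho\neq 1$ in $\Gamma$. For $\rho\in\Delta$ this holds by construction, and otherwise $\rho U\cap U=\emptyset$. By Lemma 2, $E$ is the lift of a free subpath of $\gamma$. So $\gamma$ is a brick path.

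A discrete isometry group of a line or circle acts properly. Hence $P_\gamma$ is finite in the brick type, and also in the self-similar type when $I\cap Z=\emptyset$. If instead $I$ meets $Z$, then $P_\gamma$ contains all powers of $f$.

(b) By Lemma 3, $\gamma$ is a Lie chain exactly when $\mathfrak l\ne0$. In that case the small-time maps of a flow give uncountably many elements of $P_\gamma$. Conversely, if $P_\gamma\subset\Gamma$ is uncountable, then $\mathfrak l\neq0$ by Lemma 5.

If $\gamma$ is a Lie path, the corresponding element of $\mathfrak l$ has no zero on $I$, so $I\cap Z=\emptyset$. If $I\cap Z=\emptyset$, then $I$ lies in one orbit of the field from Lemma 6. The flow time is then an analytic parameter for $\gamma$, so $\gamma$ is a Lie path. ∎

## 5. Tame points

The structure $\mathbb R_{\mathrm{an,exp}}$ is o-minimal and has analytic cell decomposition [DM]. We use the following standard consequences [D].

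- Sets and maps obtained from definable ones by first-order formulas are definable. This includes images and derivatives.
- A definable set is a finite union of connected definable analytic submanifolds. In particular it has finitely many components, and it is finite if it is countable.
- A nonempty definable set is locally closed near some of its points. By homogeneity, definable orbits are locally closed, and definable subgroups of matrix groups are closed.

We also use the open mapping theorem for transitive actions [He, Ch. II, Theorem 3.2], in the following form. Let a second countable Lie group act continuously on a manifold, and let the orbit of $y$ be locally closed. Then:

$$\text{If } g_ny\to y, \text{ then } g_n=v_nh_n \text{ with } v_n\to1 \text{ and } h_ny=y. \tag{O}$$

Let $c=[\beta]$ be a branch at $x$, and put $H=G_x$. Let $N$ be the closed normal subgroup of $H$ whose elements are the identity near $x$. For $k\geq1$ define
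$$H_k=\{h\in H:\ j^k(h\circ\beta)=j^k(\beta\circ\phi)\text{ for some diffeomorphism germ }\phi\text{ of }(\mathbb R,0)\}.$$
The main step is that a single finite jet detects the stabilizer $G_c$ of the branch.

**Lemma 8.** *If $x$ is tame, then $G_c=H_k$ for large $k$, and $G_c/N$ is a Lie group with finitely many components.*

*Proof.* **Step 1: $N_k:=\ker(j^k|_H)$ equals $N$ for large $k$.** The closed subgroups $N_k$ decrease, and their intersection is $N$ by analyticity. Their dimensions are eventually constant, so $N_k/N_{k+1}$ is countable for large $k$. But
$$N_k/N_{k+1}\cong j^{k+1}(H)\cap\ker(D^{k+1}\to D^k).$$
The right side is definable, so it is finite. It is a subgroup of a vector group, so it is trivial. Thus the sequence $N_k$ stabilizes.

**Step 2: the sequence $H_k$ stabilizes.** We have $H_k=(j^k)^{-1}(Q_k)$ for a semialgebraic, hence closed, subgroup $Q_k\subset D^k$. So $H_k$ is closed. The group $j^k(H_k)=j^k(H)\cap Q_k$ is definable, hence closed with finitely many components.

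By Step 1, for large $k$ the map $H_k/N\to j^k(H_k)$ is a continuous bijective homomorphism of second countable Lie groups. It is therefore an isomorphism. So the groups $H_k/N$ form a decreasing sequence of closed subgroups of $H/N$, eventually with finitely many components. First their dimensions stabilize, and then their numbers of components. Hence the sequence stabilizes.

**Step 3: $\bigcap_kH_k=G_c$.** The inclusion $\supset$ is clear. Let $h\in\bigcap_k H_k$, with corresponding germs $\phi_k$. Choose the chart and the parameter so that $\beta_1(t)=t^m$. Then
$$(h\circ\beta)_1\equiv\phi_k(t)^m\pmod{t^{k+1}}.$$
Taking one $k\ge m$, we see that $(h\circ\beta)_1=\psi(t)^m$ for an analytic diffeomorphism germ $\psi$. It follows that $\phi_k\equiv\pm\psi\pmod{t^{k-m+2}}$ for all $k\geq m$. One sign $\epsilon$ occurs for infinitely many $k$. Then $h\circ\beta$ and $\beta\circ(\epsilon\psi)$ have the same Taylor series, so they are equal. Thus $h\in G_c$. ∎

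### Proof of Theorem C

In (a) and (b) we may assume that $\Gamma$ is countable, so that $\mathfrak l=0$.

(a) Suppose $c\in L$ is recurrent. Choose $g_n\in G_L$ with $g_nc\to c$ and $g_nc\ne c$, and put $x=\pi(c)$. The singular branches form an invariant discrete set, so $c=[\beta]$ is smooth.

*Suppose $x$ is tame.* Since $g_nx\to x$, property (O) gives $g_n=v_nh_n$ with $v_n\to1$ and $h_n\in H$. Write $g_nc=\tilde\beta(t_n)$ with $t_n\to0$. Then $h_nc$ is represented by $t\mapsto v_n^{-1}\beta(t_n+t)$. The jets of these germs at $0$ converge to those of $\beta$.

Fix $k$ with $H_k=G_c$. Let $\mathcal J$ be the manifold of $k$-jets of unparametrized immersed curves through $x$. It is covered by finitely many charts, given by the Taylor coefficients of graphs over the coordinate axes. In these charts $D^k$ acts semialgebraically. The $H$-orbit of the jet of $c$ is therefore definable, hence locally closed. The stabilizer of this jet is $H_k$.

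Apply (O) to the action of $H$ on $\mathcal J$. We obtain $h_n=w_nh_n'$ with $w_n\to1$ and $h_n'\in H_k=G_c$. Then $u_n=v_nw_n\to1$ and $u_nc=g_nc\to c$. By (R), $g_nc=c$ for large $n$, a contradiction.

*Suppose $x$ is stable.* Since $\pi$ is locally injective, $g_nx\ne x$ for large $n$. An element fixing $Gx$ pointwise fixes all the points $\pi(g_nc)$, so it lies in $N_L$. By stability we may therefore assume that $(g_n)$ converges in $G$, after passing to a subsequence and multiplying by elements of $N_L$. Apply (R) with $u_n=g_{n+1}g_n^{-1}$ and $c_n=g_nc$. It shows that $g_nc$ is eventually constant, again a contradiction.

(b) Suppose $L$ has self-similar type. Let $c\in Z$ and $x=\pi(c)$.

Suppose $x$ is tame. The closed subgroup $N_L\subset G_c$ has countable index, so it is open in $G_c$ by Baire's theorem. It contains $N$. By Lemma 8, $G_c/N_L$ is finite. This is impossible, since it contains $\langle f\rangle$.

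The point $x$ is not sated either. Take two distinct points of $L$ close to $c$ and on the same side of it. Both converge to $c$ under iteration of one of $f^{\pm1}$. Their images under $\pi$ are distinct and different from $x$. This proves (b).

(c) The first assertion follows from (a), (b) and Theorems A and B. For the second, let $L$ have Lie type and let $c\in Z$. The preceding paragraph, applied to the time-one map of a nonzero field in $\mathfrak l$, shows that $\pi(c)$ is not sated. Now use Theorem B(b).

(d) For a pointwise proper action, orbits are closed and stabilizers are compact. Compact linear groups are real algebraic [OV], so each $j^k(G_x)$ is definable.

For a definable action, orbits are definable and hence locally closed. The stabilizer $G_x$ is definable. So is the map $j^k$, since a sufficiently small analytic chart is definable.

Finally, let $G_x=KT$ as in the statement. View $D^k$ as a matrix group through its faithful action on $k$-jets of functions vanishing at $x$. This representation has an invariant filtration whose quotients are symmetric powers of $T_x^*M$. Hence $j^k(T)$ is a connected Lie group of real triangular matrices in a suitable basis.

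Such a group is the image of its Lie algebra under $\exp$. The exponential map on real triangular matrices is definable: by Hermite interpolation, $\exp B$ depends semialgebraically on the entries of $B$ and the numbers $e^{B_{ii}}$. So $j^k(T)$ is definable, and so is $j^k(G_x)=j^k(K)j^k(T)$. ∎

### Proof of Corollary D

By Theorems B and C, we need only consider a Lie chain whose lift contains a point $[\beta]\in Z$. Choose the origin at $\beta(0)$, and choose a nonzero field $\xi\,d/dt\in\mathfrak l$. Since $\xi(0)=0$, it comes from an affine vector field vanishing at the origin, that is, from a matrix $A$. Thus
$$A\beta(t)=\xi(t)\beta'(t).$$

The operator $\xi\,d/dt$ preserves the finite-dimensional span of the components of $\beta$. It is injective there, since that span contains no nonzero constant. If $\xi'(0)=0$, the operator would strictly raise vanishing orders, and so would be nilpotent on this span. Hence $\xi'(0)\ne0$.

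After rescaling $A$ and analytically linearizing the field, we have $\xi(t)=t$. Writing $\beta=\sum_{j\ge1}t^jv_j$ gives $Av_j=jv_j$. The nonzero $v_j$ are therefore linearly independent and finite in number. Also $v_1\neq0$, because the branch is smooth. So $\beta$ extends to a closed embedding of $\mathbb R$, which is the whole leaf. This proves the first statement.

For the listed groups, $A$ has at most one positive eigenvalue:

- In the Lorentz algebra, the eigenvectors with positive eigenvalues span a totally null subspace, which has dimension at most one.
- In the Galilei case all eigenvalues are purely imaginary.
- In the similarity case $A$ is a scalar plus a skew matrix.
- In the equiaffine case $A\in\mathfrak{sl}_2(\mathbb R)$.

So the leaf is a straight line. The translations along it belong to $G$ and fix no point. This contradicts $[\beta]\in Z$. ∎

## 6. Proof of Theorem E

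We use standard facts on algebraic groups [Bo, OV]. By Chevalley's theorem, $[\hat{\mathfrak g},\hat{\mathfrak g}]=[\mathfrak g,\mathfrak g]$. Abelianization gives a semialgebraic analytic epimorphism
$$p:\hat G\to C\times E,\qquad \ker dp=[\mathfrak g,\mathfrak g].$$
Here $C=(S^1)^r$, and $E$ is a product of copies of $(\mathbb R_{>0},\cdot)$ and $(\mathbb R,+)$. The map $dp$ respects the real Jordan decomposition, so it maps the elliptic elements of $\hat{\mathfrak g}$ onto $\mathfrak c$.

Put $\mathfrak g'=dp(\mathfrak g)$. Then $\mathfrak g=dp^{-1}(\mathfrak g')$, and so (i) is equivalent to $\mathfrak c\subset\mathfrak g'$.

**(i)⇒(ii).** We have $\mathfrak g'=\mathfrak c\oplus\mathfrak e'$ for a subspace $\mathfrak e'\subset\mathfrak e$. So $p(G)=C\times\exp\mathfrak e'$ is closed and definable. The group $G$ is the identity component of its preimage, hence is definable. (For general definability criteria for Lie groups, see [OP].)

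**(ii)⇒(iii).** The restricted action is definable, so Theorem C applies.

**(iii)⇒(i).** Suppose $\mathfrak c\not\subset\mathfrak g'$. We construct a semialgebraic action of $C\times E$ and a path with countably infinite $P_\gamma$. By Theorem B, this contradicts (iii).

We may compose $p$ with quotients by subtori of $C$, and we keep the same notation after doing so. Dropping one circle factor lowers $\dim(\mathfrak c+\mathfrak g')-\dim\mathfrak g'$ by $0$ or $1$. This number is positive initially, and it is zero when $C$ is trivial. So we can arrange that $\mathfrak c_0=\mathfrak c\cap\mathfrak g'$ is a hyperplane in $\mathfrak c$.

*Case 1: $\mathfrak c_0$ is not rational.* After reordering the factors, $\mathfrak c_0$ has an equation $\theta_1+\sum_{j>1}\lambda_j\theta_j=0$ with some $\lambda_j$ irrational. So the first circle factor $\Sigma$ meets $\exp\mathfrak c_0\subset p(G)$ in a dense subgroup of $\Sigma$.

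Let $C\times E$ act on itself by translations. Then $\Sigma$ is a leaf, with $\Gamma=\Sigma\cap p(G)$. The Lie algebra of $\Sigma$ is not contained in $\mathfrak g'$, so $\Gamma$ is countable by Lemma 5. Every path in $\Sigma$ has countably infinite $P_\gamma$.

*Case 2: $\mathfrak c_0$ is rational.* Divide by the subtorus $\exp\mathfrak c_0$. Now $C=S^1$ and
$$\mathfrak g'=\{(i\ell(w),w):w\in\mathfrak e'\}$$
for a subspace $\mathfrak e'\subset\mathfrak e$ and a linear form $\ell$ on it. We have $\ell\ne0$. Otherwise $G$ would lie in the kernel of a semialgebraic epimorphism $\hat G\to S^1$. That kernel has smaller dimension than $\hat G$, contradicting Zariski density.

The factors of $E$ give linear coordinates on $\mathfrak e$. Choose coordinates $\chi_1,\dots,\chi_q$ among these so that $\ell,\chi_1,\dots,\chi_q$ form a basis of the dual of $\mathfrak e'$. Let $v\in\mathfrak e'$ satisfy $\ell(v)=1$ and $\chi_j(v)=0$ for all $j$. Choose a further coordinate $\chi$ with $\chi(v)\ne0$.

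Let $E_1$ be the product of the factors belonging to $\chi_1,\dots,\chi_q$. For $a\in E$, let $\lambda$ be its component in the factor belonging to $\chi$. Put
$$\sigma(a)=\begin{pmatrix}\lambda&0\\0&1\end{pmatrix}\quad\text{or}\quad\sigma(a)=\begin{pmatrix}1&\lambda\\0&1\end{pmatrix},$$
according as that factor is multiplicative or additive.

Let $M=E_1\times\mathbb P_{\mathbb R}(\mathbb C^2)$, where the second factor is the space of real lines in $\mathbb C^2$. Let $(\zeta,a)\in C\times E$ act on the first factor by translation and on the second by $\zeta\sigma(a)$. This action is semialgebraic and analytic.

The circle $L=\{1\}\times\mathbb P(\mathbb R^2)$ is a leaf. An element $(e^{i\ell(w)},\exp w)$ of $p(G)$ preserves $L$ exactly when all $\chi_j(w)=0$ and $e^{i\ell(w)}=\pm1$. This means $w\in\pi\mathbb Zv$. Hence $\Gamma$ is generated by the projective map $\sigma(\exp\pi v)$, which has infinite order and has a fixed point. A path in $L$ through this fixed point has countably infinite $P_\gamma$. ∎

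## 7. Proof of Theorem F

Assume that (i) fails, and let
$$W=\{(g,y)\in G\times S:\ g\text{ maps a neighbourhood of } y \text{ in } S\text{ into } S\}.$$
The map $W\to G/N_S$ given by $(g,y)\mapsto gN_S$ is locally constant. To see this, let $(g_n,y_n)\to(g,y)$ in $W$. The element $g^{-1}$ maps a neighbourhood of $gy$ in $S$ into $S$, and $g_ny_n\to gy$. So for large $n$, the element $g^{-1}g_n$ maps a neighbourhood of $y_n$ in $S$ into $S$. Lemma 4 gives $g^{-1}g_n\in N_S$ for large $n$.

Cover $K$ by finitely many compact coordinate balls $K_i\subset S$. Choose each inside a chart $V_i$ of $M$ adapted to $S$, so that $S\cap V_i=F_i^{-1}(0)$ with $F_i$ analytic. It suffices to show that each set
$$W_{ij}=\{(g,y)\in W:\ y\in K_i,\ gy\in K_j\}$$
has finite image in $G/N_S$. Put
$$\Omega=\{(g,y)\in G\times(S\cap V_i):\ gy\in V_j\}.$$
Then $W\cap\Omega$ is the common zero set of the analytic functions $\partial_y^\alpha\big(F_j(gy)\big)$, where $\alpha$ runs over all multi-indices.

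If the action is proper, $W_{ij}$ is thus a closed subset of the compact set $\{(g,y):y\in K_i,\ gy\in K_j\}$. A locally constant map on a compact set has finite image.

If the action is definable, take the charts small enough that the $V_i$, $K_i$ and $F_i$ are definable. The functions above are then definable. We claim that $W\cap Y$ is definable for every definable $Y\subset\Omega$. This is a standard Noetherianity argument, going back to Tougeron.

Use induction on $\dim Y$. By cell decomposition we may assume that $Y$ is a connected analytic submanifold. If all the functions vanish on $Y$, then $W\cap Y=Y$. Otherwise one of them has a definable zero set $Y'\subset Y$ of smaller dimension, and $W\cap Y=W\cap Y'$. This proves the claim.

Hence $W_{ij}$ is definable. It has finitely many components, so its image in $G/N_S$ is finite. ∎

In dimension two, pointwise properness no longer suffices for Theorem F. Let $\mathbb Z$ act on $S=M=\mathbb R^2\setminus\{0\}$ through $(x,y)\mapsto(2x,y/2)$. This action is free and pointwise proper and has no nonzero fundamental field. Yet every translate of the unit circle $K$ meets $K$.
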